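\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\dE}{\mathbb E}
\newcommand{\dP}{\mathbb P}
\newcommand{\dR}{\mathbb R}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\ngl}{\operatorname{neg}}

\title{A Wiener test for the elephant random walk}
\author{Claude}
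\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which subsets of $\dZ^d$ the elephant random walk visits infinitely often, for every memory parameter $p<1$ when $d\geq3$, and in the superdiffusive regime when $d=2$. In the diffusive regime the answer is the classical Wiener test. At criticality, Newtonian capacity is replaced by a capacity with drift, summed over doubly exponential shells. In the superdiffusive regime the series is taken along the direction of the limiting random variable. We also solve the intersection problem for all $d\geq2$ and $p<1$. In particular, the ranges of $k$ independent critical walks in $\dZ^d$ have infinitely many common points exactly when those of $k$ simple random walks in $\dZ^{d+1}$ do.
\end{abstract}

\section{Introduction and main results}

\paragraph{Context}
The elephant random walk (ERW) is due to Sch\"utz and Trimper \cite{ST}, and its multidimensional version (MERW) to Bercu and Laulin \cite{BL}. Fix $d\geq2$ and $p\in[0,1)$. The first step $X_1$ has an arbitrary law on the $2d$ unit vectors of $\dZ^d$. To produce $X_{n+1}$, one of $X_1,\ldots,X_n$ is drawn uniformly. It is repeated with probability $p$, and is otherwise replaced by a uniform choice among the other $2d-1$ unit vectors. We write
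\[
S_n=X_1+\cdots+X_n,\qquad \cR=\{S_n:n\geq0\},\qquad a=\frac{2dp-1}{2d-1}.
\]
The walk is called diffusive, critical or superdiffusive according as $a<1/2$, $a=1/2$ or $a>1/2$. In the last case $S_n/n^a$ converges almost surely to a random vector $L$, see \cite{BL}.

Gu\'erin, Laulin and Raschel \cite{GLR} single out two central problems on this model: the law of $L$, and recurrence. Using fixed-point equations, they proved that $L$ has a smooth density in dimension at most $3$; finer one-dimensional results are in \cite{GLRS}. Recurrence was settled by Qin \cite{Qin}. Every site is visited infinitely often if $d=2$ and $a<1/2$ (see also Curien and Laulin \cite{CL}), and the walk is transient in all the other cases with $d\geq2$. Later work gives upper bounds on transition probabilities \cite{PQ} and asymptotics for the size of the range and for cover times \cite{Qin2}. On $\dZ$, there are also local limit theorems \cite{MT,TV} and a criterion for collisions \cite{RTT}.

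Transience decides the fate of finite sets only. For the simple random walk (SRW), the complete answer is Wiener's test, due in this setting to It\^o and McKean \cite{IM}. Its companion is the theorem of Erd\H os and Taylor \cite{ET}, see also \cite{Law}: the ranges of $k\geq2$ independent SRWs have almost surely an infinite intersection if $(k-1)(d-2)\leq2$, and a finite one otherwise. To our knowledge, neither result had a counterpart for the MERW. The classical proofs rest on the Markov property, whereas the drift $aS_n/n$ of the elephant at a given site depends on when it gets there.

\paragraph{Our contributions}
We obtain both counterparts. All three regimes are described by one family of capacities. For $x,y\in\dZ^d\setminus\{0\}$, put $\hat x=x/|x|$ and
\[
u=\log\frac{|y|}{|x|},\qquad \theta=|\hat y-\hat x|,\qquad \eta=|x|^{-2}+|y|^{-2}.
\]
For $b\in\dR$, define
\begin{equation}\label{eq:K}
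K_b(x,y)=\int_0^1\exp\Bigl(-\frac{(u-bt)^2+\theta^2}{t+\eta}\Bigr)\frac{\dd t}{(t+\eta)^{d/2}}.
\end{equation}
This kernel is modelled on the Green function of a Brownian motion with drift $b$ on the cylinder $\dR\times\mathbb S^{d-1}$, cut off at the lattice scale. The energy of a measure $\mu$ for a kernel $K$ is $\cE(K,\mu)=\sum_{x,y}K(x,y)\mu(x)\mu(y)$. For a finite set $A\subset\dZ^d\setminus\{0\}$, let
\[
\Cp_b(A)=\bigl(\min\{\cE(K_b,\mu):\mu\text{ is a probability on }A\}\bigr)^{-1},\qquad \Cp_b(\emptyset)=0.
\]
For $d\geq3$, the Newtonian capacity $\cp(A)$ is defined in the same way from $(1+|x-y|)^{2-d}$.

\paragraph{Diffusive and critical regimes}
Below the critical point, the elephant and the SRW have the same recurrent sets.

\begin{thm}\label{thm:diff}
Let $d\geq3$, $a<1/2$ and $A\subset\dZ^d$. Then $\cR\cap A$ is almost surely infinite if
\[
\sum_{j\geq1}2^{-j(d-2)}\cp\bigl(A\cap\{2^j\leq|x|<2^{j+1}\}\bigr)=\infty,
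\]
and almost surely finite otherwise.
\end{thm}

At the critical point there is still a zero--one law, but both the shells and the capacity change.

\begin{thm}\label{thm:crit}
Let $d\geq3$, $a=1/2$ and $A\subset\dZ^d$. Then $\cR\cap A$ is almost surely infinite if
\[
\sum_{j\geq1}2^{-j}\Cp_{2^j}\bigl(A\cap\{2^j\leq\log|x|<2^{j+1}\}\bigr)=\infty,
\]
and almost surely finite otherwise. The first assertion also holds for $d=2$.
\end{thm}

These theorems are proved in Section~\ref{sec:sub}, along with two-sided bounds on the probability of hitting any subset of a shell. For instance, the critical elephant hits a ball of radius $\alpha r$ at distance $r$ with probability of order $\alpha^{d-1}+\alpha^{d-2}/\log r$ (Corollary~\ref{cor:ball}), against $\alpha^{d-2}$ for the SRW. The planar critical walk is the only transient case in which we obtain just one half of the test.

\paragraph{Superdiffusive regime}
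Here the outcome is random, and it depends on the trajectory only through $\hat L=L/|L|$. For $\omega\in\mathbb S^{d-1}$, set
\[
v_j=2^{j(2-1/a)},\qquad T_j(\omega)=\bigl\{x:\ 2^j\leq|x|<2^{j+1},\ |\hat x-\omega|\leq v_j^{-1/2}\bigr\}.
\]

\begin{thm}\label{thm:super}
Let $d\geq2$, $a>1/2$ and $A\subset\dZ^d$. Almost surely, $\cR\cap A$ is infinite if and only if
\[
\sum_{j\geq1}v_j^{(d-3)/2}\Cp_{v_j}\bigl(A\cap T_j(\hat L)\bigr)=\infty.
\]
\end{thm}

The proof, in Section~\ref{sec:super}, needs a bounded density for $L$. This is the result of \cite{GLR} when $d\leq3$, and Corollary~\ref{cor:L} provides it in every dimension.

\paragraph{Intersections}
The following result is proved in Section~\ref{sec:inter} and has no excluded case.

\begin{thm}\label{thm:inter}
Let $d,k\geq2$, and let $\cR_1,\ldots,\cR_k$ be the ranges of independent MERWs with parameter $p\in[0,1)$. Then $\cR_1\cap\cdots\cap\cR_k$ is almost surely infinite if
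\begin{itemize}
\item $a<1/2$ and $(k-1)(d-2)\leq2$, or
\item $a=1/2$ and $(k-1)(d-1)\leq2$.
\end{itemize}
In all other cases it is almost surely finite.
\end{thm}

Thus the largest dimension in which two ranges meet infinitely often is $4$ below criticality and $3$ at criticality. In the plane, three critical elephants share infinitely many sites, while four do not.

\paragraph{Method}
We sort the visits $S_n=x$ by the value of $v=|x|^2/n$, which we call their \emph{speed}. Gaussian transition bounds (Section~\ref{sec:gauss}) show that, after a visit at speed $v$, the Green function resembles $K_{av}$. The kernels attached to different speeds are not pointwise comparable, and neither are the upper and lower Gaussian bounds. However, their \emph{energies} are comparable (Section~\ref{sec:energy}), with a dependence on $v$ good enough to sum over all speeds.

Several of the tools are classical. The comparison of capacities through Fourier symbols comes from the theory of L\'evy processes, see Hawkes \cite{Haw}. The passage from energies to hitting probabilities follows Benjamini, Pemantle and Peres \cite{BPP}. Likelihood ratios between the MERW and the SRW were used in \cite{CL,Qin2}. The density argument of Section~\ref{sec:super} imitates the proofs of local Fatou theorems.

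\paragraph{Notation}
Positive constants $c,C$ depend only on $d$, $p$ and on parameters declared fixed, and $f\asymp g$ means $cg\leq f\leq Cg$. We write $\ngl(n)$ for a nonnegative quantity bounded by $C\exp(-n^\delta)$ for some $\delta>0$, uniformly in the other variables. The centered Gaussian density on $\dR^d$ with covariance $sI_d$ is $\varphi_s$, and $e_1$ is the first basis vector.

\section{Gaussian bounds for the transition probabilities}\label{sec:gauss}

\subsection{The urn martingale}

Let $\cF_n=\sigma(X_1,\ldots,X_n)$. For a unit vector $e$ of $\dZ^d$, put $Y_n(e)=\#\{i\leq n:X_i=e\}-n/(2d)$. Then $S_n=\sum_eY_n(e)e$ and
\begin{equation}\label{eq:step}
\dP(X_{n+1}=e\mid\cF_n)=\frac1{2d}+\frac{aY_n(e)}{n}.
\end{equation}
Let $\gamma_n=\Gamma(n+a)/\Gamma(n)=n^a(1+O(1/n))$. Both $Y_n/\gamma_n$ and $M_n=S_n/\gamma_n$, $n\geq1$, are martingales with $n$-th increment $O(1/\gamma_n)$. Set
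\[
\sigma_{n,m}^2=\sum_{i=n+1}^m(\gamma_m/\gamma_i)^2,\qquad \sigma_m=\sigma_{0,m}.
\]
In the three regimes, $\sigma_m^2$ has order $m$, $m\log m$ and $m^{2a}$ respectively. For $m>n\geq1$,
\begin{equation}\label{eq:sigma}
\sigma_{n,m}^2\asymp m\log(m/n)\quad\text{if $a=1/2$ or if $m\asymp n$,}
\end{equation}
and when $m\asymp n$ this is of order $m-n$.

Fix $\beta\in(\max(a,1/2),1)$, let $\varepsilon=(1-\beta)/2$, and define the good event $G_n=\{|Y_n|\leq n^\beta\}$. By Azuma's inequality, $\dP(G_k^c)=\ngl(k)$. On $G_n$ we have $|\dE[Y_k\mid\cF_n]|\leq(1+O(1/n))(n/k)^{\beta-a}k^\beta$. Hence the same inequality gives, on $G_n$ and for $n$ large,
\begin{equation}\label{eq:azuma}
\dP(|Y_k|>2k^\beta\mid\cF_n)=\ngl(k)\quad(k\geq n),\qquad
\dP(G_k^c\mid\cF_n)=\ngl(k)\quad(k\geq2n).
\end{equation}

\subsection{Two-sided estimates}

We say that $(m,y)$ is \emph{admissible} if $|y|_1\equiv m\pmod2$.

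\begin{prop}\label{prop:gauss}
There is $n_0$ such that the following holds on $G_n$, for $m>n\geq n_0$ and $y\in\dZ^d$. Write $\sigma=\sigma_{n,m}$ and $\Delta=|y-(\gamma_m/\gamma_n)S_n|/\sigma$. Then
\begin{equation}\label{eq:up}
\dP(S_m=y\mid\cF_n)\leq\sigma^{-d}\bigl(C\ee^{-c\Delta^2}+\ngl(n)\bigr).
\end{equation}
If $(m,y)$ is admissible, and if $m-n\geq|y-S_n|_1$ or $m-n>m^\varepsilon$, then
\begin{equation}\label{eq:low}
\dP(S_m=y\mid\cF_n)\geq\sigma^{-d}\bigl(c\ee^{-C\Delta^2}-\ngl(n)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $\ell=\lfloor m^\varepsilon\rfloor$ and $m'=m-\ell$.

\medskip
\textit{Step 1: the last $\ell$ steps.} Suppose that $m'\leq k<m$ and $|Y_k|\leq2k^\beta$. By \eqref{eq:step}, along any continuation of the path up to time $m$, each step has probability $(2d)^{-1}(1+O(m^{\beta-1}))$. Since $\ell m^{\beta-1}\leq1$,
\[
\dP(S_m=y\mid\cF_k)\asymp P_{m-k}(y-S_k)\qquad\text{and}\qquad |(\gamma_m/\gamma_k-1)S_k|\leq C,
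\]
where $P_i$ is the $i$-step law of the SRW. For $(i,z)$ admissible with $|z|_1\leq i$, the classical Gaussian bounds (see e.g.\ \cite{Bar}) read
\[
ci^{-d/2}\ee^{-C|z|^2/i}\leq P_i(z)\leq Ci^{-d/2}\ee^{-c|z|^2/i}.
\]
This proves the proposition when $n\geq m'$.

Assume now that $n<m'$. For a fixed $\chi>0$ and $n\leq k\leq m'$, put
\[
s_k=\frac{\chi\ell}{\gamma_m^2}+\frac1d\sum_{i=k+1}^{m'}\gamma_i^{-2},\qquad U_k=\varphi_{s_k}(y/\gamma_m-M_k).
\]
On $\{|Y_{m'}|\leq2(m')^\beta\}$, the above bounds show that $\dP(S_m=y\mid\cF_{m'})$ is at most $C\gamma_m^{-d}U_{m'}$ if $\chi$ is large. It is at least $c\gamma_m^{-d}U_{m'}-\ngl(m)$ if $\chi$ is small and $(m,y)$ is admissible. By \eqref{eq:azuma}, the complementary event contributes $\ngl(m)$ to the conditional expectation of either side. Since $\gamma_m^2s_n\asymp\sigma^2\leq Cm^2$, it remains to prove that, for each fixed $\chi$,
\begin{equation}\label{eq:lind}
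\tfrac12U_n-s_n^{-d/2}\ngl(n)\leq\dE[U_{m'}\mid\cF_n]\leq2U_n+s_n^{-d/2}\ngl(n).
\end{equation}

\medskip
\textit{Step 2: a Lindeberg argument with relative errors.} For $n\leq k<m'$, set $\omega_k=(\gamma_{k+1}^2s_k)^{-1}$ and $Z_k=|y/\gamma_m-M_k|/\sqrt{s_k}$. From the definition of $s_k$,
\[
\omega_k\leq\frac{C}{\min(k,m-k)}\leq Ck^{-\varepsilon},\qquad \frac{s_n}{s_k}\leq1+C\sigma_k^2\leq Ck^2.
\]
On $\{|Y_k|\leq2k^\beta\}$, the increment $M_{k+1}-M_k$ has conditional covariance $\gamma_{k+1}^{-2}(I_d/d+O(k^{\beta-1}))$. Suppose also that $Z_k\leq k^{\varepsilon/10}$, so that $Z_k\sqrt{\omega_k}\leq1$. Expand $U_{k+1}$ to second order in space and to first order in $s$. The main terms cancel by the heat equation, leaving
\[
\bigl|\dE[U_{k+1}\mid\cF_k]-U_k\bigr|\leq C\omega_k\bigl(k^{\beta-1}+\sqrt{\omega_k}\bigr)(1+Z_k)^4U_k\leq C\omega_kk^{-\varepsilon/10}U_k.
\]
If $Z_k>k^{\varepsilon/10}$, both $U_k$ and $U_{k+1}$ are at most $s_k^{-d/2}\ngl(k)$. On $\{|Y_k|>2k^\beta\}$, we bound them by $Cs_k^{-d/2}$ and use \eqref{eq:azuma}. Therefore $\bar U_k=\dE[U_k\mid\cF_n]$ satisfies
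\[
|\bar U_{k+1}-\bar U_k|\leq C\omega_kk^{-\varepsilon/10}\bar U_k+s_n^{-d/2}\ngl(k).
\]
Finally, $\sum_k\omega_kk^{-\varepsilon/10}\leq C(n^{-\varepsilon/10}+m^{-\varepsilon/10}\log m)$ is small for $n$ large, and \eqref{eq:lind} follows by iteration.
\end{proof}

\begin{cor}\label{cor:one}
For all $m\geq1$ and $y\in\dZ^d$, we have $\dP(S_m=y)\leq\sigma_m^{-d}\ngl(|y|/\sigma_m)$.
\end{cor}

\begin{proof}
We may assume that $R=|y|/\sigma_m\leq m$. Let $N=\max(n_0,\lceil R/2\rceil)$. If $m\leq N$, then $m$ is bounded and there is nothing to prove. Otherwise, let $\tau$ be the first $n\geq N$ for which $G_n$ holds, and apply \eqref{eq:up} on $\{\tau=n\}$ for each $n<m$. The identity $\sigma_m^2=\sigma_{n,m}^2+(\gamma_m/\gamma_n)^2\sigma_n^2$ gives $\sigma_m\leq Cn\sigma_{n,m}$.

On $\{\tau=N\}$ we have $\Delta\geq R-N$, because $|S_N|\leq N$ and $\gamma_m/\gamma_N\leq\sigma_m$. For $n>N$ we have $\dP(\tau\geq n)=\ngl(n)$. Summing, $\sigma_m^d\,\dP(S_m=y)\leq CN^d\ee^{-c(R-N)_+^2}+\ngl(N)$.
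\end{proof}

\begin{cor}\label{cor:L}
Let $a>1/2$ and $\varsigma_n=n^{1/2-a}$. The vector $L$ has a bounded density $f$. For $n\geq n_0$ and on $G_n$, its conditional density given $\cF_n$ lies, at almost every $z$, between
\[
\varsigma_n^{-d}\bigl(c\ee^{-C|z-M_n|^2/\varsigma_n^2}-\ngl(n)\bigr)\quad\text{and}\quad\varsigma_n^{-d}\bigl(C\ee^{-c|z-M_n|^2/\varsigma_n^2}+\ngl(n)\bigr).
\]
\end{cor}

\begin{proof}
Multiply the bounds of Corollary~\ref{cor:one} and Proposition~\ref{prop:gauss} by $h(y/\gamma_m)$, with $h\geq0$ continuous and compactly supported. Sum over admissible $y$ and let $m\to\infty$, using $M_m\to L$ and $\lim_m\sigma_{n,m}/\gamma_m\asymp\varsigma_n$.
\end{proof}

\section{Capacities and hitting probabilities}

\subsection{Comparison of energies}\label{sec:energy}

We need two variants of \eqref{eq:K}. In $K_b^{\kappa,T}$, the exponent is multiplied by $\kappa>0$ and the integral runs over $[0,T]$. In $\widetilde K_b^\kappa$, the exponent is multiplied by $\kappa$ and the integral runs over $\{t\in[0,1]:|u-bt|\leq2\}$. Thus $\widetilde K_b^1\leq K_b=K_b^{1,1}$.

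The set $\dZ^d\setminus\{0\}$ is covered by $2d$ \emph{sectors}, the images of $\cC=\{x\neq0:x_1=|x|_\infty\}$ under the lattice symmetries. On $\cC$ we use the chart
\[
\Phi(x)=(\log|x|,x_2/x_1,\ldots,x_d/x_1).
\]
It satisfies $\Phi(y)-\Phi(x)=(u,z')$ with $|z'|\asymp\theta$. Let $D_x$ be the ball with center $\Phi(x)$ and radius $1/|x|$; these balls have bounded overlap. Given a probability $\mu$ on $\cC$, let $\nu$ be obtained by spreading each mass $\mu(x)$ uniformly over $D_x$, and put
\[
I_b(\mu)=\int_{\dR^d}|\widehat\nu(\xi)|^2\,\mathfrak m_b(\xi)\,\dd\xi,\qquad \mathfrak m_b(\xi)=\frac{1+|\xi|^2}{(1+|\xi|^2)^2+b^2\xi_1^2}.
\]

\begin{lem}\label{lem:energy}
Fix $\kappa,\kappa',T>0$, and let $r\geq\max(2,|b|)$. For every finitely supported probability $\mu$ on $\cC\cap\{|x|\geq r\}$,
\[
c\,\cE(K_b^{\kappa,T},\mu)\leq I_b(\mu)\leq C\,\cE(\widetilde K_b^{\kappa'},\mu).
\]
In particular, $\cE(K_b,\mu)\asymp I_b(\mu)$.
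\end{lem}

\begin{proof}
For fixed $T'>0$, uniformly in $q\geq0$ and $\omega\in\dR$,
\begin{equation}\label{eq:F}
F(q,\omega):=\int_\dR(1-|t|/T')_+^2\,\ee^{-q|t|-i\omega t}\dd t\asymp\frac{1+q}{(1+q)^2+\omega^2}.
\end{equation}
Indeed, for $T'=1$ we have $F(0,\omega)=4(\omega-\sin\omega)/\omega^3\asymp(1+\omega^2)^{-1}$, and other values of $T'$ follow by scaling. Multiplication by $\ee^{-q|t|}$ convolves the transform with the Cauchy density of parameter $q$, and these densities form a semigroup.

\medskip
\textit{First inequality.} Let $T'=T+2$ and
\begin{equation}\label{eq:psi}
\psi^+(z)=\int_\dR(1-|t|/T')_+^2\,\varphi_{\chi|t|}(z-bte_1)\,\dd t.
\end{equation}
Its Fourier transform is $F(\chi|\xi|^2/2,b\xi_1)\asymp\mathfrak m_b(\xi)$. In $K_b^{\kappa,T}$, substitute $s=t+\eta$. This shifts the mean by $|b|\eta\leq2\sqrt\eta\leq2\sqrt s$. Moving within $D_x$ and $D_y$ causes another shift of at most $2\sqrt s$. Hence, for $\chi$ large enough,
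\begin{equation}\label{eq:point}
K_b^{\kappa,T}(x,y)\leq C\psi^+(w'-w)\qquad\text{for all }w\in D_x,\ w'\in D_y.
\end{equation}
Averaging and applying Plancherel's formula gives the first inequality.

\medskip
\textit{Second inequality.} Take now $\chi=1/(16\kappa')$, $T'=1$ and
\[
\psi^-(z)=\int_\dR(1-|t|)_+^2\,\varphi_{\chi|t|}(z-bte_1)\,(1-|z_1-bt|)_+\,\dd t.
\]
The function $(1-|\cdot|)_+$ is the Fourier transform of the Fej\'er probability density $\varpi$. Therefore
\[
\widehat{\psi^-}(\xi)=\int_\dR F(\chi|\xi-se_1|^2/2,b\xi_1)\,\varpi(s)\,\dd s\geq c\,\mathfrak m_b(\xi),
\]
as we see by keeping only $|s|\leq1$. Thus $I_b(\mu)\leq C\iint\psi^-(w'-w)\,\nu(\dd w)\nu(\dd w')$.

If $w,w'$ are independent and uniform on $D_x,D_y$, then $w'-w=\Phi(y)-\Phi(x)+\zeta$, where $|\zeta|\leq\min(1,2\sqrt\eta)$ and $\zeta$ has density at most $C\eta^{-d/2}$. We claim that, for $t>0$ and $z\in\dR^d$,
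\[
\dE[\varphi_{\chi t}(z+\zeta)]\leq C(t+\eta)^{-d/2}\ee^{-\kappa'|z|^2/(t+\eta)}.
\]
The left-hand side is always at most $C(t+\eta)^{-d/2}$, which suffices if $|z|\leq4\sqrt\eta$. Otherwise $|z+\zeta|\geq|z|/2$, so it is at most $Ct^{-d/2}\ee^{-\eta/(\chi t)}\ee^{-\kappa'|z|^2/t}$, and the claim follows again.

We apply the claim with $z=\Phi(y)-\Phi(x)-bte_1$. Here $|z|^2\geq(u-bt)^2+\theta^2$, since $x\mapsto\hat x$ is $1$-Lipschitz on the plane $\{x_1=1\}$. The last factor in $\psi^-$ vanishes unless $|u-bt|\leq2$, and negative values of $t$ exchange the roles of $x$ and $y$. Hence $\dE[\psi^-(w'-w)]\leq C(\widetilde K_b^{\kappa'}(x,y)+\widetilde K_b^{\kappa'}(y,x))$, which completes the proof.
\end{proof}

Restricting a measure to the sector of largest mass shows that $\Cp_b(A)$ is comparable to the largest capacity of the trace of $A$ on a sector. We may therefore always assume that $A\subset\cC$. Since $\mathfrak m_b/\mathfrak m_{b'}\leq1+b'^2/(1+b^2)$, Lemma~\ref{lem:energy} yields
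\begin{equation}\label{eq:compare}
\Cp_{b'}(A)\leq C\Bigl(1+\frac{b'^2}{1+b^2}\Bigr)\Cp_b(A)\qquad\text{if }A\subset\{|x|\geq\max(2,|b|,|b'|)\}.
\end{equation}
If $d\geq3$, $|x|,|y|\geq2$ and $|u|\leq2$, direct integration gives
\begin{equation}\label{eq:newton}
K_0(x,y)\asymp(u^2+\theta^2+\eta)^{1-d/2}\asymp|y|^{d-2}(1+|x-y|)^{2-d}.
\end{equation}
Consequently,
\begin{equation}\label{eq:cap1}
\Cp_1(A)\asymp\Cp_0(A)\asymp r^{2-d}\cp(A)\qquad\text{for }d\geq3\text{ and }A\subset\{r\leq|x|<2r\}.
\end{equation}

\subsection{The Green function at a given speed}

If $a=0$, the walk is an SRW after its first step and all our statements are classical. From now on $a\neq0$, and $r$ is large. Define the \emph{block} $B(r)\subset\dZ^d$ and its \emph{typical speed} $V(r)$ by
\[
B(r)=\begin{cases}\{r\leq|x|<2r\},&a\neq1/2,\\ \{r\leq|x|<r^2\},&a=1/2,\end{cases}
\qquad
V(r)=\begin{cases}1,&a<1/2,\\ \log r,&a=1/2,\\ r^{2-1/a},&a>1/2.\end{cases}
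\]
For $1\leq v\leq r$ and a fixed $\Lambda\geq2$, the time window of a point $x\in B(r)$ is
\[
W_\Lambda(x)=\bigl\{n:\ |x|^2/(\Lambda v)\leq n\leq\Lambda|x|^2/v\bigr\}.
\]
These times lie between $cr$ and $Cr^4$. The diagonal terms of the energy show that $r^{-C}\leq\Cp_b(A)\leq r^C$ for nonempty $A\subset B(r)$ and $|b|\leq r$. This will allow us to absorb errors $\ngl(r)$.

\begin{lem}\label{lem:green}
Given $\Lambda$, there are $\Lambda',\kappa,\kappa',T$ with the following property. Let $x,y\in B(r)$, $n\in W_\Lambda(x)$ and $b=av$. On $G_n\cap\{S_n=x\}$,
\begin{equation}\label{eq:glow}
|y|^{d-2}\sum_{m\geq n,\ m\in W_{\Lambda'}(y)}\dP(S_m=y\mid\cF_n)\geq c\widetilde K_b^{\kappa'}(x,y)-\ngl(r).
\end{equation}
If $v=V(r)$, then also
\begin{equation}\label{eq:gup}
|y|^{d-2}\sum_{m\geq n,\ m\in W_\Lambda(y)}\dP(S_m=y\mid\cF_n)\leq CK_b^{\kappa,T}(x,y)+\ngl(r).
\end{equation}
\end{lem}

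\begin{proof}
Put $t_m=v^{-1}\log(m/n)$, $J_m=[t_{m-2},t_m]\cap[0,\infty)$ and $\rho=\gamma_m/\gamma_n$. Consider $m>n$ such that $|u-bt_m|$ is bounded by a constant. Then $m\asymp|y|^2/v$. For $a=1/2$ this holds because $bt_m=\frac12\log(m/n)$. For $a\neq1/2$ it holds because $|u|\leq\log2$, which forces $m\asymp n$.

It follows that $|J_m|\asymp|y|^{-2}$ and $\rho|x|\asymp|y|$, and \eqref{eq:sigma} gives $\sigma_{n,m}^2\asymp|y|^2t_m$. As $t_m\geq t_{n+1}\asymp|x|^{-2}$ and $n\geq|x|$, every $t\in J_m$ satisfies
\[
t+\eta\asymp t_m,\qquad |\log\rho-bt|\leq C/n\leq C\sqrt\eta.
\]
Together with the identity $|y-\rho x|^2=(|y|-\rho|x|)^2+\rho|x||y|\theta^2$, this gives, in the notation of Proposition~\ref{prop:gauss},
\begin{equation}\label{eq:dict}
|y|^{d-2}\sigma^{-d}\asymp\int_{J_m}\frac{\dd t}{(t+\eta)^{d/2}},\qquad 1+\Delta^2\asymp1+\frac{(u-bt)^2+\theta^2}{t+\eta}\quad(t\in J_m).
\end{equation}

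Every $m>n$ in $W_\Lambda(y)$ has $|u-bt_m|\leq C$ and $t_m\leq C(1+|u|)/v$. The latter bound is at most a constant $T$ when $v=V(r)$. Thus \eqref{eq:up} and \eqref{eq:dict} prove \eqref{eq:gup}. The term $m=n$ appears only if $x=y$, and it is covered by $K_b^{\kappa,T}(x,x)\geq c|x|^{d-2}$.

For \eqref{eq:glow}, let $\mathcal I$ be the set of $m>n$ such that $(m,y)$ is admissible and $J_m$ contains some $t$ with $|u-bt|\leq2$. These intervals cover the domain of integration of $\widetilde K_b^{\kappa'}$, and $\mathcal I\subset W_{\Lambda'}(y)$ for a suitable $\Lambda'$. By \eqref{eq:dict}, for any $C_1$ there is $\kappa'$ such that
\[
\widetilde K_b^{\kappa'}(x,y)\leq C|y|^{d-2}\sum_{m\in\mathcal I}\sigma^{-d}\ee^{-C_1\Delta^2}.
\]
For $C_1$ large, \eqref{eq:low} bounds each term as required, except when $m-n<l:=|y-x|_1$ and $m-n\leq m^\varepsilon$. There are at most $l$ such terms, and each has $\Delta^2\geq cl-C$. Their sum is therefore at most $C(4d)^{-l}$ if $C_1$ is large. When $l>n^\varepsilon$, this is $\ngl(r)$. When $l\leq n^\varepsilon$, \eqref{eq:step} gives $(4d)^{-l}\leq\dP(S_{n+l}=y\mid\cF_n)$. Moreover, the existence of an exceptional term implies $n+l\asymp|y|^2/v$, so that $n+l\in W_{\Lambda'}(y)$ after enlarging $\Lambda'$.
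\end{proof}

\subsection{Hitting a set at a given speed}

For $A\subset B(r)$, let $H(A,v,\Lambda)$ be the event that $S_n\in A$ and $n\in W_\Lambda(S_n)$ for some $n$.

\begin{prop}\label{prop:upper}
Let $\lambda=v/V(r)$, and assume that $a\leq1/2$ or $\lambda=1$. Then
\[
\dP(H(A,v,\Lambda))\leq\lambda^{d/2}\ngl(\lambda)\,\frac{\Cp_v(A)}{v}+\ngl(r).
\]
\end{prop}

\begin{proof}
Assume that $A\subset\cC$. For $m\in W_{\Lambda'}(y)$ we have $\sigma_m^2\asymp|y|^2/\lambda$. Corollary~\ref{cor:one} then gives
\[
g:=\max_{y\in B(r)}|y|^{d-2}\sum_{m\in W_{\Lambda'}(y)}\dP(S_m=y)\leq v^{-1}\lambda^{d/2}\ngl(\lambda).
\]
Let $\tau$ be the first $n$ such that $S_n\in A$, $n\in W_\Lambda(S_n)$ and $G_n$ holds. Then $\dP(H(A,v,\Lambda))\leq\dP(\tau<\infty)+\ngl(r)$. Let $\mu$ be the law of $S_\tau$ given $\tau<\infty$. Counting only the visits to $y$ from time $\tau$ on, \eqref{eq:glow} yields
\[
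g\geq\dP(\tau<\infty)\Bigl(c\sum_x\mu(x)\widetilde K_{av}^{\kappa'}(x,y)-\ngl(r)\Bigr).
\]
Average over $y$ with respect to $\mu$. By Lemma~\ref{lem:energy} and \eqref{eq:compare}, $g\geq c\,\dP(\tau<\infty)/\Cp_v(A)$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $v=V(r)$, and let $N$ be an integer with $\sqrt r\leq N\leq r^2/(2\Lambda v)$. Condition on a history up to time $N$ for which $G_N$ holds. Suppose that, for some $g\geq1/r$,
\begin{equation}\label{eq:hyp}
|x|^{d-2}\sum_{n\in W_\Lambda(x)}\dP(S_n=x\mid\cF_N)\asymp g\qquad\text{for all }x\in A.
\end{equation}
Then $\dP(H(A,v,\Lambda)\mid\cF_N)\geq cg\Cp_v(A)$, where $c$ depends on the constants in \eqref{eq:hyp}.
\end{prop}

\begin{proof}
Assume that $A\subset\cC$, and put
\[
Z(x)=g^{-1}|x|^{d-2}\sum_{n\in W_\Lambda(x)}\ind_{\{S_n=x\}\cap G_n}.
\]
We use \eqref{eq:azuma} for the first moment, and \eqref{eq:gup} at the earlier of the two visits for the second:
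\begin{equation}\label{eq:moments}
\begin{aligned}
\dE[Z(x)\mid\cF_N]&\asymp1,\\
\dE[Z(x)Z(y)\mid\cF_N]&\leq Cg^{-1}\bigl(K_{av}^{\kappa,T}(x,y)+K_{av}^{\kappa,T}(y,x)\bigr)+\ngl(r).
\end{aligned}
\end{equation}
Let $\mu$ be a probability on $A$ of minimal $K_{av}$-energy. The variable $\sum_x\mu(x)Z(x)$ has conditional mean of order $1$. By Lemma~\ref{lem:energy} and \eqref{eq:compare}, its conditional second moment is at most $C/(g\Cp_v(A))$. It vanishes outside $H(A,v,\Lambda)$, so the Cauchy--Schwarz inequality gives the result.
\end{proof}

\section{Proofs of the Wiener tests}

Let $r_j=2^j$ if $a\neq1/2$, and $r_j=\exp(2^j)$ if $a=1/2$. Write $B_j=B(r_j)$ and $v_j=V(r_j)$, which agrees with the notation of Theorem~\ref{thm:super}. We will use two elementary facts.

\begin{lem}\label{lem:BC}
\begin{enumerate}
\item Let $c_j\geq0$ with $\sum c_j=\infty$, and let $E_j$ be events with $\liminf\dP(E_j)\geq1-\alpha$. Then $\dP(\sum c_j\ind_{E_j}=\infty)\geq1-\alpha$.
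\item Let $(N_j)$ be increasing and $H_j\in\cF_{N_{j+l}}$ for a fixed $l$. Almost surely on the event $\{\sum\dP(H_j\mid\cF_{N_j})=\infty\}$, infinitely many $H_j$ occur.
\end{enumerate}
\end{lem}

\begin{proof}
The event $E=\{\sum c_j\ind_{E_j}\leq R\}$ satisfies $\sum c_j\dP(E\cap E_j)\leq R$. Hence $\liminf\dP(E\cap E_j)=0$ and $\dP(E)\leq\alpha$, for every $R$. The second point is L\'evy's conditional Borel--Cantelli lemma, applied along the residue classes modulo $l$.
\end{proof}

\subsection{Diffusive and critical regimes}\label{sec:sub}

\begin{prop}\label{prop:hit}
Let $d\geq3$ and $a\leq1/2$. Uniformly over large $r$ and $A\subset B(r)$,
\[
\dP(\cR\cap A\neq\emptyset)\asymp\frac{\Cp_{V(r)}(A)}{V(r)}.
\]
\end{prop}

\begin{proof}
Write $V=V(r)$.

\medskip
\textit{Lower bound.} This part only requires $d\geq2$. Take $v=V$ and $\Lambda=2$. Let $N=\lfloor r^2/4\rfloor$ if $a<1/2$, and $N=\lfloor r\rfloor$ if $a=1/2$. For a fixed $D$, the event $E=G_N\cap\{|S_N|\leq D\sigma_N\}$ has probability at least $1-CD^{-2}-\ngl(r)$, with $C$ independent of $D$.

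For $x\in B(r)$ and $n\in W_2(x)$, we have $\sigma_{N,n}\asymp\sigma_n\asymp|x|$. On $E$, we also have $(\gamma_n/\gamma_N)|S_N|\leq D\sigma_n$. Proposition~\ref{prop:gauss} therefore gives \eqref{eq:hyp} with $g=1/V$, and so
\begin{equation}\label{eq:cond}
\dP(H(A,V,2)\mid\cF_N)\geq c(D)\,\ind_E\,\Cp_V(A)/V.
\end{equation}
Taking expectations, with $D$ large, proves the lower bound.

\medskip
\textit{Upper bound.} Assume that $A\subset\cC$. We split the visits $S_n=x\in A$ into three groups, according to their speed $|x|^2/n$.

If the speed exceeds $r$, then $|x|/\sigma_n\geq c\sqrt{r/\log r}$. By Corollary~\ref{cor:one}, such a visit occurs with probability $\ngl(r)$.

Speeds in $[1,r]$ are covered by the events $H(A,v,2)$, with $v\leq r$ a power of $2$. By Proposition~\ref{prop:upper} and \eqref{eq:compare}, their total probability is at most
\[
\frac{\Cp_V(A)}{V}\sum_{\lambda=2^i/V,\ i\geq0}\lambda^{d/2-1}(1+\lambda^2)\ngl(\lambda)+\ngl(r).
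\]
The sum is bounded uniformly in $V$, because $d\geq3$.

It remains to treat speeds at most $1$. Suppose that $S_n=x$, $n\geq|x|^2$ and $G_n$ holds. Let $y\in A$ satisfy $|u|\leq2$, and put $l=1+|y-x|_1\leq C|x|$. For $l^2\leq m-n\leq4l^2$, we have $m\asymp n$, $\sigma_{n,m}\asymp l$ and $|(\gamma_m/\gamma_n-1)x|\leq Cl^2|x|/n\leq Cl$. Hence $\Delta\leq C$, and \eqref{eq:low} and \eqref{eq:newton} give
\[
|y|^{d-2}\sum_{m\geq\max(n,\,\ee^{-4}|y|^2)}\dP(S_m=y\mid\cF_n)\geq c|y|^{d-2}l^{2-d}\geq c\widetilde K_0^1(x,y).
\]
The inequality between the outer terms also holds when $|u|>2$, since the kernel then vanishes. On the other hand, Corollary~\ref{cor:one} gives $|y|^{d-2}\sum_{m\geq\ee^{-4}|y|^2}\dP(S_m=y)\leq CV^{-d/2}$. The first-visit argument of Proposition~\ref{prop:upper} now bounds the probability of a slow visit by $CV^{-d/2}\Cp_0(A)+\ngl(r)$. By \eqref{eq:compare}, this is at most $C\Cp_V(A)/V$.
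\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:diff} and~\ref{thm:crit}]
Put $c_j=\Cp_{v_j}(A\cap B_j)/v_j$. This is the general term of the series in Theorem~\ref{thm:crit}. For $a<1/2$, it is comparable to the general term in Theorem~\ref{thm:diff}, by \eqref{eq:cap1}.

If $d\geq3$ and $\sum c_j<\infty$, Proposition~\ref{prop:hit} and the Borel--Cantelli lemma show that $\cR\cap A$ is finite.

Suppose that $\sum c_j=\infty$, with $d\geq2$. Let $N_j$ and $E_j$ be the time and the event in \eqref{eq:cond} for $r=r_j$. The event $H_j=H(A\cap B_j,v_j,2)$ belongs to $\cF_{N_{j+3}}$. By \eqref{eq:cond} and Lemma~\ref{lem:BC}, infinitely many $H_j$ occur with probability at least $1-CD^{-2}$. We conclude by letting $D\to\infty$.
\end{proof}

\begin{cor}\label{cor:ball}
Let $d\geq3$ and $a=1/2$. Let $A\subset B(r)$ be the lattice ball with center $x_0\in\dZ^d$ and radius $\alpha|x_0|$, where $1/|x_0|\leq\alpha\leq1/2$. Then
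\[
\dP(\cR\cap A\neq\emptyset)\asymp\alpha^{d-1}+\alpha^{d-2}/\log r.
\]
Given one such ball in each $B_j$, with parameter $\alpha_j$, infinitely many of them are hit if and only if $\sum\alpha_j^{d-1}=\infty$.
\end{cor}

\begin{proof}
It suffices to show that $\Cp_v(A)\asymp\alpha^{d-2}(1+\alpha v)$ for $v=\log r$. For any probability $\mu$ on the trace of $A$ on a sector, $\nu$ is carried by a ball of radius $C\alpha$. So $|\widehat\nu(\xi)|\geq1/2$ for $|\xi|\leq c/\alpha$, which gives $I_v(\mu)\geq c\alpha^{2-d}/(1+\alpha v)$.

Conversely, take $\mu$ uniform on the largest trace. By \eqref{eq:point}, its energy is at most $C\alpha^{-d}\int_{|z|\leq C\alpha}\psi^+$. A Brownian motion with drift $v$ spends a mean time at most $C\min(\alpha^2,\alpha/v)$ in a ball of radius $C\alpha$, which gives the matching bound.
\end{proof}

\subsection{Superdiffusive regime}\label{sec:super}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
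Put $h_j=v_j^{-1/2}$ and $c_j(\omega)=v_j^{(d-3)/2}\Cp_{v_j}(A\cap T_j(\omega))$. Since $L\neq0$ almost surely, it is enough to work on $\Omega_D=\{1/D<|L|<D\}$ for a fixed $D$. Choose $\Lambda$ such that, for large $j$, $v=v_j$ and $x\in B_j$,
\begin{equation}\label{eq:window}
1/(2D)\leq|x|/\gamma_n\leq2D\quad\Longrightarrow\quad n\in W_\Lambda(x).
\end{equation}
On $\Omega_D$, we then have $n\in W_\Lambda(S_n)$ for all large $n$. Note also that $\varsigma_n\asymp h_j$ when $n\asymp r_j^{1/a}$.

\medskip
\textit{Step 1: convergence of the series implies finitely many visits.} Fix $R$ and consider the Borel set $F=\{\omega:\sum_jc_j(\omega)\leq R\}$. For each $j$, partition $\mathbb S^{d-1}$ into Borel cells $Q$ of diameter at most $h_j$ and area $|Q|\geq ch_j^{d-1}$. Call a cell \emph{full} if $|Q\cap F|\geq|Q|/2$.

Suppose that $n$ is large, $G_n$ holds, $1/D\leq|M_n|\leq D$, and $S_n\in B_j$ has its direction in a cell $Q$ of the $j$-th partition which is not full. The set
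\[
\{z:\ \hat z\in Q\setminus F,\ \bigl||z|-|M_n|\bigr|\leq h_j\}
\]
has volume at least $ch_j^d$ and lies within distance $Ch_j$ of $M_n$. Corollary~\ref{cor:L} then gives $\dP(\hat L\notin F\mid\cF_n)\geq c$. On $\{\hat L\in F\}$, this conditional probability tends to $0$ by L\'evy's zero--one law. So on $\Omega_D\cap\{\hat L\in F\}$, the walk eventually visits only points whose cell is full.

For a full cell $Q$, let $A_Q=\{x\in A\cap B_j:\hat x\in Q\}$. This set is contained in $T_j(\omega)$ for every $\omega\in Q$. Since $v_j^{-1}=h_j^{d-1}v_j^{(d-3)/2}$, Proposition~\ref{prop:upper} yields
\[
\dP(H(A_Q,v_j,\Lambda))\leq C\int_{Q\cap F}c_j(\omega)\,\dd\omega+\ngl(r_j).
\]
By the definition of $F$, the sum over all $j$ and all full cells is finite. Hence $\cR\cap A$ is almost surely finite on $\Omega_D\cap\{\hat L\in F\}$, and we let $R\to\infty$.

\medskip
\textit{Step 2: a conditional lower bound.} Fix $D'\geq1$. We drop the index $j$ from $r_j,v_j,h_j$, and put $N=N_j=\lfloor r^{1/a}/(2\Lambda)\rfloor$. Condition on a history such that $G_N$ holds and $1/D\leq|M_N|\leq D$. For a large enough constant $C_2=C_2(D,D')$, the $\cF_N$-measurable set
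\[
A'=\{x\in A\cap B_j:\ |\hat x-\hat M_N|\leq C_2h\}
\]
contains $A\cap T_j(\hat L)$ on the event $E_j=\{|L-M_N|\leq D'\varsigma_N\}$.

Let $x\in A'$ and $n\in W_\Lambda(x)$. Then $\sigma_{N,n}\asymp r^{1/(2a)}=rh$, and the quantity $\Delta$ attached to $\dP(S_n=x\mid\cF_N)$ satisfies
\[
1+\Delta^2\asymp1+\frac{(|x|-\gamma_n|M_N|)^2}{(rh)^2}.
\]
Consecutive values of $\gamma_n|M_N|$ differ by an amount of order $v/r$. By \eqref{eq:window}, all the values in $[|x|/2,2|x|]$ come from times in $W_\Lambda(x)$. Summing the bounds of Proposition~\ref{prop:gauss}, we obtain \eqref{eq:hyp} for $A'$, with
\[
g=r^{d-2}\,(rh)^{-d}\,\frac{rh}{v/r}=v^{(d-3)/2}.
\]
Let $H_j=H(A\cap B_j,v_j,\Lambda)$. By Proposition~\ref{prop:lower}, almost surely on $\Omega_D$ and for all large $j$,
\begin{equation}\label{eq:cond2}
\dP(H_j\mid\cF_{N_j})\geq c(D,D')\,c_j(\hat L)\,\ind_{E_j}.
\end{equation}

\medskip
\textit{Step 3: divergence of the series implies infinitely many visits.} By Corollaries~\ref{cor:one} and~\ref{cor:L}, the measure $\dP(G_n,\ |L-M_n|>D'\varsigma_n,\ L\in\dd z)$ has density at most
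\[
C\sum_{x:\ |z-x/\gamma_n|>D'\varsigma_n}(\gamma_n\varsigma_n)^{-d}\,\ee^{-c|z-x/\gamma_n|^2/\varsigma_n^2}+\ngl(n)\leq C\ee^{-cD'^2}+\ngl(n),
\]
with constants independent of $D'$. Moreover, $\dP(G_n^c\mid L)\to0$ almost surely, since $\sum\dP(G_n^c)<\infty$. Hence
\[
\limsup_{j\to\infty}\dP(E_j^c\mid L)\leq C\ee^{-cD'^2}/f(L)\quad\text{a.s.}
\]
Given $L$, the numbers $c_j(\hat L)$ are deterministic. If their sum diverges, the first part of Lemma~\ref{lem:BC} shows that $\sum c_j(\hat L)\ind_{E_j}=\infty$ with conditional probability at least $1-C\ee^{-cD'^2}/f(L)$.

Finally, $H_j\in\cF_{N_{j+l}}$ for some fixed $l$. By \eqref{eq:cond2} and the second part of Lemma~\ref{lem:BC}, infinitely many $H_j$ occur almost surely on $\Omega_D\cap\{\sum c_j(\hat L)\ind_{E_j}=\infty\}$. As $f(L)>0$ almost surely, letting $D'\to\infty$ completes the proof.
\end{proof}

\section{Intersections of independent walks}\label{sec:inter}

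This section contains the proof of Theorem~\ref{thm:inter}.

\subsection{Away from criticality}

Let $a<1/2$. If $d=2$, every range is the whole of $\dZ^2$, by \cite{Qin}. If $d\geq3$, condition on all the walks but one, and apply Theorem~\ref{thm:diff} to the intersection of their ranges. Since the test does not depend on $a$, the remaining walk can be replaced by an SRW without changing the probability of an infinite intersection. After $k$ such replacements, the Erd\H os--Taylor theorem applies.

If $a>1/2$, the limiting directions of two independent walks are almost surely distinct, by Corollary~\ref{cor:L}. Their ranges therefore have a finite intersection.

\subsection{Infinitely many intersections at criticality}

Let $a=1/2$. It suffices to treat $(d,k)=(3,2)$ and $(d,k)=(2,3)$, that is, $(k-1)(d-1)=2$. Take $r=r_j$, $v=2^j$ and $b=v/2$. Let $\cF_n$ now denote the joint filtration. Let $N_j$ be as in \eqref{eq:cond}, and let $E_j$ be the event that each of the $k$ walks satisfies the event $E$ defined there.

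Let $\mu$ be the probability on $B_j\cap\cC$ proportional to $|x|^{-d}$, so that $\mu(x)\asymp|x|^{-d}/v$. Set
\[
Z=\sum_x\mu(x)Z_1(x)\cdots Z_k(x),
\]
where $Z_i(x)$ is the variable from the proof of Proposition~\ref{prop:lower} for the $i$-th walk, with $g=1/v$. On $E_j$, independence and \eqref{eq:moments} give $\dE[Z\mid\cF_{N_j}]\asymp1$. Using also \eqref{eq:point} and the bounded overlap of the balls $D_y$,
\begin{equation}\label{eq:second}
\dE[Z^2\mid\cF_{N_j}]\leq1+Cv^k\sum_{x,y}\mu(x)\mu(y)K_b^{\kappa,T}(x,y)^k\leq1+Cv^{k-1}\|\psi^+\|_k^k.
\end{equation}
In \eqref{eq:psi}, substitute $z=w/b$ and $t=s/b^2$. As $k(d-2)-d=1-k$, we get
\[
\|\psi^+\|_k^k\leq Cv^{1-k}\|\Psi\|_k^k,\qquad \Psi(w)=\int_0^{T'b^2}\varphi_{\chi s}(w-se_1)\,\dd s.
\]
The contribution of $s\leq1$ to $\Psi$ is bounded in $L^k$ by Minkowski's inequality, because $\|\varphi_s\|_k\asymp s^{-d(k-1)/(2k)}$ and $d(k-1)<2k$. For $i\geq1$, let $\Psi_i$ be the contribution of $s\in[2^{i-1},2^i]$. Then $\|\Psi_i\|_1\leq2^i$ and $\|\Psi_i\|_\infty\leq C2^{-i(d-1)/2}$, and only $O(\log v)$ of these functions are nonzero. Hence
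\[
\Bigl\|\sum_i\Psi_i\Bigr\|_k^k\leq k!\sum_{i_1\leq\cdots\leq i_k}\|\Psi_{i_1}\|_1\prod_{l=2}^k\|\Psi_{i_l}\|_\infty\leq C\sum_{i\leq C\log v}2^{i(1-(k-1)(d-1)/2)}\leq C\log v.
\]
The right-hand side of \eqref{eq:second} is thus at most $Cj$, so that $\dP(Z>0\mid\cF_{N_j})\geq c(D)\ind_{E_j}/j$. The event $\{Z>0\}$ belongs to $\cF_{N_{j+3}}$ and implies that the $k$ ranges share a point of $B_j$. Since $\sum1/j=\infty$, Lemma~\ref{lem:BC} gives infinitely many common points with probability at least $1-CD^{-2}$, and $D$ is arbitrary.

\subsection{Finitely many intersections at criticality}

We first need a bound on the rate of escape. Estimates of this kind are due to Qin \cite{Qin,Qin3}; we prove the form that we use.

\begin{lem}\label{lem:escape}
Let $d\geq2$, $a=1/2$ and $0<\delta<1$. Almost surely, $|M_n|\geq\exp(-(\log n)^\delta)$ for all large $n$.
\end{lem}

\begin{proof}
Let $s=2^j$ be large, $\alpha=\exp(-s^\delta)$ and
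\[
Z=\sum_{\ee^s\leq m\leq2\ee^{2s}}m^{-1}\ind_{\{|M_m|\leq\alpha\}}.
\]
Corollary~\ref{cor:one} gives $\dE[Z]\leq C\alpha^ds^{1-d/2}\leq C\alpha^d$. Suppose that $n\in[\ee^s,\ee^{2s}]$, that $G_n$ holds and that $|M_n|\leq\alpha$. For $\alpha^2n\leq m-n\leq n$, \eqref{eq:low} gives
\[
\dP(|M_m|\leq\alpha\mid\cF_n)\geq c\Bigl(\frac{\alpha^2n}{m-n}\Bigr)^{d/2}\geq\frac{c\alpha^dn}{m-n}.
\]
So $\dE[Z\mid\cF_n]\geq c\alpha^d\log(1/\alpha)$. Stopping at the first such $n$, we see that one exists with probability at most $Cs^{-\delta}$. This is summable in $j$, and $G_n$ holds for all large $n$.
\end{proof}

Assume that $(k-1)(d-1)>2$, and fix a small $\delta>0$. Write $i=\lfloor\log n\rfloor$ and $n_i=\lceil\ee^i\rceil$. By Lemma~\ref{lem:escape} and the maximal form of Azuma's inequality, each walk almost surely satisfies, for all large $n$,
\[
\exp(-2i^\delta)\leq|M_n|\leq i^{1/2+\delta},\qquad |M_n-M_{n_i}|\leq i^\delta.
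\]
Suppose that such a walk visits a point $x$ with $\ee^l\leq|x|<\ee^{l+1}$ at time $n$, where $l$ is large. From $|x|=\gamma_n|M_n|$ we get $|i-2l|\leq Cl^\delta$.

Take an $l^{-1/2}$-net of $\mathbb S^{d-1}$ with $O(l^{(d-1)/2})$ points, and let $\omega$ be a point of the net closest to $\hat x$. Then $M_{n_i}$ lies in the cylinder centered at $0$ with axis $\dR\omega$, radius $Cl^\delta$ and length $Cl^{1/2+\delta}$. For a given $\omega$, Corollary~\ref{cor:one} bounds the probability that this happens for some $i$ with $|i-2l|\leq Cl^\delta$ by
\[
Cl^\delta\cdot l^{-d/2}\cdot l^{1/2+d\delta}=Cl^{-(d-1)/2+(d+1)\delta}.
\]
If $x$ is common to the $k$ ranges, this event occurs for all the walks with the same $\omega$. By independence and a union bound, the probability that such an $\omega$ exists is at most
\[
Cl^{-(k-1)(d-1)/2+k(d+1)\delta}.
\]
For $\delta$ small enough this is summable in $l$, so the intersection is almost surely finite. This completes the proof of Theorem~\ref{thm:inter}.\qed

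\end{document}
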